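\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\pc}{\mathsf c}
\newcommand{\pg}{\mathsf g}
\newcommand{\pp}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Err}{\mathrm{Err}}

\title{Convergence of large finite economies to the Krusell--Smith model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an infinite horizon production economy in which $N$ price-taking households face uninsurable income risk, aggregate productivity shocks and a borrowing constraint. We prove that, near a regular steady state, each equilibrium of the continuum model of Aiyagari and of Krusell and Smith is a limit of exact competitive equilibria of the finite economies. Prices and individual decisions are within $N^{-1/2}$ of their limits for a number of periods that is exponential in $N$, and both orders are optimal. We also obtain concentration bounds and a central limit theorem. When risk aversion is at least one we show, with no regularity or smallness condition, that every limit of finite equilibria is a continuum equilibrium with an additional public signal.
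\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to derive the standard heterogeneous agent model of macroeconomics from an economy with finitely many agents. In that economy, household $i\in\{1,\dots,N\}$ supplies a random amount $e^i_t$ of labor and chooses its consumption $c^i_t$ and its assets $a^i_{t+1}$ so as to maximize $E\sum_{t}\beta^tU(c^i_t)$ under the constraints
\[
c^i_t+a^i_{t+1}=R_ta^i_t+w_te^i_t,\qquad a^i_{t+1}\ge0 .
\]
The return $R_t$ and the wage $w_t$ are set competitively by a firm with random productivity $Z_t$. In a \emph{competitive equilibrium} the firm employs, per household, the capital and labor
\[
K^N_t=\frac1N\sum_{i=1}^Na^i_t,\qquad L^N_t=\frac1N\sum_{i=1}^Ne^i_t .
\]
Prices then depend on the whole history of all $N$ incomes. Following Bewley \cite{Bewley}, Huggett \cite{Huggett}, Aiyagari \cite{Aiyagari} and Krusell and Smith \cite{KS}, one works instead with a continuum of households. Individual risks are postulated to average out, and market clearing becomes the consistency condition $K_t=E[a_t\mid Z]$. We ask whether this postulate is justified: \emph{is an equilibrium of the continuum close to an exact equilibrium of the finite economy, how close, and for how long?}

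The law of large numbers does not answer the question. Each income moves the prices, so the households are not independent. Their optimality conditions run both forward and backward in time, and are not differentiable because of the borrowing constraint. Moreover, for fixed $N$ the empirical averages eventually deviate by a quantity of order one. Households anticipate this, and markets must still clear when it happens.

\subsection{Main results: informal statements and method}
Our main result concerns a fixed neighborhood, independent of $N$, of a steady state at which the linearized continuum model is solvable. Every continuum equilibrium in this neighborhood is accompanied by an exact equilibrium of the $N$-household economy, at distance $O(N^{-1/2})$, until a random time of order at least $e^{cN}$. If the linearized model is also determinate, the estimate holds for all finite equilibria that remain in the neighborhood until that time, and their fluctuations are Gaussian. No monotonicity is assumed, and the feedback of savings on prices need not be small. The proof has three steps.
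\begin{itemize}
\item[(i)] We write the decision of each household as a forward-backward system, and expand it along the path that the household would follow at steady state prices. These paths are independent.
\item[(ii)] We show that the averaged expansion is given by a deterministic operator, uniformly over all nearby price processes, however they depend on the incomes. This holds until a stopping time whose hazard rate is exponentially small.
\item[(iii)] We solve the market clearing equations by one fixed point argument, which uses the linearized model before the stopping time and only a priori bounds after it.
\end{itemize}
The rates are local: they do not cover large aggregate shocks, or equilibria far from the steady state. For these we identify the limit points, without a rate.

\subsection{Literature review}
Equilibria of the continuum economy with aggregate shocks were constructed by Miao \cite{Miao} and Cao \cite{Cao}. Existence for finitely many agents in incomplete markets goes back to \cite{DGMM,MQ}. Chipeniuk, Katz and Walker \cite{CKW} study approximate aggregation in a growth model with finitely many agents and periods. Finite populations also underlie several numerical methods for the continuum model \cite{HYE,MMW,GLMP}; the last of these works uses about forty agents. To our knowledge, convergence of the finite equilibria has not been proved for this class of models, with or without a rate.

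The closest convergence theorem is due to Fujii and Takahashi \cite{FT}. They treat market clearing in a securities market on a finite horizon, under convexity and monotonicity conditions and without a borrowing constraint. For stochastic differential games, rates of convergence were obtained by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} through the master equation. Lauri\`ere and Tangpi \cite{LT} obtain rates, for short horizons or under monotonicity, by coupling the forward-backward optimality system with independent copies of its limit. We use a coupling of that kind in steps (i) and (ii). Our description of the limit points follows the compactness method of Lacker \cite{Lacker}.

The linearized continuum model is described by the sequence-space Jacobian of Auclert, Bard\'oczy, Rognlie and Straub \cite{ABRS}, and the coefficients $H_{jk}$ below form their ``fake news matrix''. Auclert, Rognlie and Straub \cite{ARS} give a winding number criterion for existence and determinacy in this linear model. We also use the contraction property of Coleman's operator in marginal utility, due to Li and Stachurski \cite{LS}, and the principle that few independent agents can influence a common outcome, see \cite{ANS}.

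\subsection{Organization of the paper}
Section \ref{sec:main} contains the model and the theorems. The problem of a single household is studied in Section \ref{sec:euler}, and averages over households in Section \ref{sec:chaos}. The theorems are proved in Section \ref{sec:proofs}.

\section{Main results: formal statements}\label{sec:main}

Let $\mathsf E\subset(0,\infty)$ be a finite set with at least two points. Let $\Pi$ be an irreducible aperiodic transition matrix on $\mathsf E$ whose invariant law has mean one. The incomes $e^1,e^2,\dots$ are independent Markov chains with matrix $\Pi$. The productivity $Z=(Z_t)_{t\ge0}$ is independent of them and stays in a compact subset of $(0,\infty)$. Each $Z_t$ takes finitely many values and $Z_0$ is deterministic; no Markov property is required of $Z$.

Initial assets are bounded by a fixed constant $\bar a$, which may be taken as large as we wish. We put $\mathsf S=[0,\bar a]\times\mathsf E$ and write $\cW_1$ for the first Wasserstein distance between probability measures on $\mathsf S$. For a process $h$ we write
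\[
\|h\|_q=\sup_{t\ge0}\|h_t\|_{L^q},\qquad 1\le q\le\infty .
\]
Constants $C,c>0$ and $\vartheta\in(0,1)$ may change from one occurrence to the next. They never depend on $N$, $t$ or $q$. Preferences and technology satisfy the following condition, which covers $f(k)=k^\alpha$ with $0<\alpha<1$.
\begin{itemize}
\item[(A1)] We have $\beta\in(0,1)$, $\delta\in(0,1]$ and $U'(c)=c^{-\gamma}$ with $\gamma>0$. The production function $f\in C^2(0,\infty)$ satisfies $f>0$, $f'>0>f''$, $f'(0+)=\infty$, $f'(\infty)=0$ and $\limsup_{k\to0}kf'(k)/f(k)<1$.
\end{itemize}
The prices $p=(R,w)$ at productivity $z$ and capital-labor ratio $k$ are
\[
\pp(z,k)=\big(1-\delta+zf'(k),\ zf(k)-zkf'(k)\big).
\]

\subsection{The $N$-household economy}
The initial states $(a^i_0,e^i_0)\in\mathsf S$ are deterministic, with empirical measure $\mu^N_0$. Everybody observes $\cF_t=\sigma(Z_u,e^1_u,\dots,e^N_u:u\le t)$, and $E_t$, $P_t$ denote conditioning on $\cF_t$. The atoms of $\cF_t$ of positive probability are the \emph{nodes} of date $t$.

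Given adapted prices $p_t=(R_t,w_t)$, a \emph{plan} for a household with income $e$ is a sequence of $\cF_t$-measurable variables $a_{t+1}\ge0$ such that
\[
c_t:=x_t-a_{t+1}>0,\qquad\text{where }x_t:=R_ta_t+w_te_t .
\]
It is \emph{optimal} if $\limsup_{T}E\sum_{t\le T}\beta^t(U(c'_t)-U(c_t))\le0$ for every other plan $(a',c')$. This is the usual criterion when the series converge. An optimal plan satisfies the Euler equation
\begin{equation}\label{eq:euler}
a_{t+1}=(x_t-D_t)^+,\qquad D_t:=\big(\beta E_t[R_{t+1}c_{t+1}^{-\gamma}]\big)^{-1/\gamma}.
\end{equation}
An \emph{equilibrium} consists of adapted prices $p^N$ and optimal plans $(a^{i,N},c^{i,N})$, $i\le N$, such that for all $t$
\[
K^N_t:=\frac1N\sum_ia^{i,N}_t>0,\qquad p^N_t=\pp(Z_t,K^N_t/L^N_t).
\]

\subsection{The continuum economy}
Consider one household whose initial state has law $\mu_0$ on $\mathsf S$ and is independent of $Z$. It observes $Z$ and its own state. An \emph{equilibrium of the continuum} consists of prices $p$ adapted to $Z$ and an optimal plan such that
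\[
K_t:=E[a_t\mid Z]>0,\qquad L_t:=E[e_t],\qquad p_t=\pp(Z_t,K_t/L_t).
\]
A \emph{steady state} is an equilibrium with $Z\equiv1$ in which the law $\mu^*$ of $(a_t,e_t)$ does not depend on $t$. We denote its capital by $K^*$ and its prices by $p^*=(R^*,w^*)$.
\begin{itemize}
\item[(A2)] We are given a steady state with $\beta R^*<1$.
\end{itemize}
At the prices $p^*$ one has $x_t-D_t=\Gamma(a_t,e_t)$ for a continuous function $\Gamma$, by Lemma \ref{lem:policy} below. A household saves where $\Gamma>0$, and would like to borrow where $\Gamma<0$.
\begin{itemize}
\item[(A3)] We have $\mu^*(\Gamma=0)=0$.
\end{itemize}
For a small sequence $k\in\ell^\infty$, let $\mathcal A_t(k)$ be the mean of $a_{t+1}$ when the initial law is $\mu^*$ and the prices are $p_0=p^*$ and $p_{t+1}=\pp(1,K^*+k_t)$. We show in Section \ref{sec:chaos} that under (A1)--(A3) the map $\mathcal A$ is differentiable at $0$. Its derivative $J$ is the sequence-space Jacobian. It is given by a matrix with exponential decay off the diagonal, and therefore acts on $\ell^2$.
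\begin{itemize}
\item[(A4)] The operator $I-J$ maps $\ell^2$ onto $\ell^2$.
\end{itemize}
The steady state is \emph{regular} if (A3) and (A4) hold. It is \emph{determinate} if, in addition, $I-J$ is one-to-one on $\ell^2$.

Given an equilibrium $(K,p)$ of the continuum, let $(a^i,c^i)$ be the optimal plan of household $i$ at the prices $p$. These plans are independent conditionally on $Z$. We measure the distance to an $N$-household equilibrium by
\[
\Err_t=|K^N_{t+1}-K_{t+1}|+|p^N_t-p_t|+\max_{i\le N}\big(|a^{i,N}_{t+1}-a^i_{t+1}|+|c^{i,N}_t-c^i_t|\big),
\]
and we put $\cW_N=\cW_1(\mu^N_0,\mu_0)$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). There are positive constants $\rho,\varepsilon,c,C,N_0$ with the following properties. Suppose that $N\ge N_0$ and
\begin{equation}\label{eq:data}
\|Z-1\|_\infty\le\varepsilon,\qquad \cW_1(\mu_0,\mu^*)\le\varepsilon,\qquad \cW_1(\mu^N_0,\mu^*)\le\varepsilon .
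\end{equation}
Then the continuum has an equilibrium with $\|K-K^*\|_\infty\le\rho$. There is a stopping time $\tau\ge1$, which depends only on the initial states and the incomes, with
\begin{equation}\label{eq:hazard}
P_t(\tau=t+1)\le e^{-cN}\qquad\text{for all }t,
\end{equation}
such that the following holds. For every continuum equilibrium with $\|K-K^*\|_\infty\le\rho$, the $N$-household economy has an equilibrium which satisfies
\begin{equation}\label{eq:local}
|K^N_{t+1}-K^*|\le2\rho\quad\text{on }\{t<\tau\}
\end{equation}
and, for all $q\in[2,\infty)$,
\begin{equation}\label{eq:rate}
\sup_{t\ge0}\big\|\one_{\{t<\tau\}}\Err_t\big\|_{L^q}\le C\Big(\sqrt{q/N}+\cW_N\Big).
\end{equation}
\end{theorem}

Since $\mathsf S$ is a finite union of intervals, an independent sample from $\mu_0$ has $\cW_N=O(N^{-1/2})$ in mean. At a determinate steady state the estimate does not depend on how the finite equilibrium was obtained.

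\begin{theorem}\label{thm:all}
In the setting of Theorem \ref{thm:main}, let the steady state be determinate. Then the continuum has exactly one equilibrium with $\|K-K^*\|_\infty\le\rho$, and every $N$-household equilibrium which satisfies \eqref{eq:local} also satisfies \eqref{eq:rate}.
\end{theorem}

The next result describes the fluctuations.

\begin{theorem}\label{thm:clt}
The equilibria of Theorems \ref{thm:main} and \ref{thm:all} satisfy, for all $T\ge0$ and $x>0$,
\begin{equation}\label{eq:conc}
P\Big(\max_{t\le T}\Err_t>C(x+\cW_N)\Big)\le(T+1)\big(e^{2-Nx^2}+e^{-cN}\big).
\end{equation}
Suppose moreover that the steady state is determinate, $Z\equiv1$, $\mu_0=\mu^*$ and $\cW_N=O(N^{-1/2})$. Let $t_N\to\infty$ with $\log t_N=o(N)$. Then for any equilibria satisfying \eqref{eq:local}, the finite dimensional laws of $\big(\sqrt N(K^N_{t_N+n}-K^*)\big)_{n\in\mathbb Z}$ converge to those of a centered stationary Gaussian sequence. Its covariance is that of the sequence \eqref{eq:limitcov} below.
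\end{theorem}

To describe arbitrary equilibria, we allow the continuum to observe a public signal. In a \emph{weak equilibrium}, the filtration of $Z$ is replaced by a larger filtration $(\cG_t)$ such that $(a_0,e)$ is independent of $\cG_\infty$, and $\cG_t$ is conditionally independent of $Z$ given $Z_0,\dots,Z_t$. Prices are adapted to $(\cG_t)$, the plan is optimal for the filtration $\cH_t=\cG_t\vee\sigma(a_0,e_0,\dots,e_t)$, and $K_t=E[a_t\mid\cG_\infty]$.

\begin{theorem}\label{thm:weak}
Assume (A1) with $\gamma\ge1$. Let $\mu_0^N\to\mu_0$ weakly, with $\int a\,d\mu_0>0$. Every sequence of $N$-household equilibria has a subsequence along which $(Z,K^N,p^N)$ converges in law, in the product topology, to the corresponding processes of a weak equilibrium.
\end{theorem}

\begin{remark}[Optimality]
The ratio $K^N_t/L^N_t$ can be read from $(Z_t,R^N_t)$. Hence $|L^N_t-L_t|\le C(\Err_{t-1}+\Err_t)$ in every equilibrium. For large $t$ the variance of $L^N_t$ is of order $1/N$, so the rate in \eqref{eq:rate} is optimal. Within $e^{CN}$ periods there is, with high probability, a date at which all households draw the lowest income. So no equilibrium stays close to the continuum for more than an exponential time.
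\end{remark}

\begin{remark}[On the assumptions]
Condition (A3) allows a positive mass of constrained households. For fixed prices it holds for all but countably many $\beta<\min(1,1/R^*)$. Indeed, the iteration in Lemma \ref{lem:policy} is monotone, so the consumption function is nonincreasing in $\beta$. Along a fixed two-sided income path, the stationary value of $x_0$ is therefore nondecreasing in $\beta$, while the value of $D_0$ at zero savings is strictly decreasing. Thus the events $\{\Gamma(a_0,e_0)=0\}$ are disjoint for distinct $\beta$.

Condition (A4) says that the linearized model has a square summable response to every square summable shock. It involves only the deterministic continuum model, and it is what the criterion of \cite{ARS} tests. Note also that $J$ equals $f''(K^*)$ times an operator determined by the households and $p^*$. Consequently, for any preferences and income process satisfying (A3), the steady state is determinate as soon as the technology has small enough curvature at $K^*$.
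\end{remark}

\section{The Euler system of a household}\label{sec:euler}

\subsection{Optimality conditions and a priori bounds}
For $M\in[\bar a,\infty]$, an \emph{$M$-plan} is a plan with $a_t\le M$ for all $t$. The first order conditions for optimality among $M$-plans are
\begin{equation}\label{eq:kkt}
c_t\ge D_t\ \text{ if }a_{t+1}>0,\qquad c_t\le D_t\ \text{ if }a_{t+1}<M .
\end{equation}
For $M=\infty$ they are equivalent to \eqref{eq:euler}.

\begin{lemma}\label{lem:opt}
Let the prices take values in a fixed compact subset of $(0,\infty)^2$.
\begin{itemize}
\item[(i)] An optimal $M$-plan is unique and satisfies \eqref{eq:kkt}. Conversely, an $M$-plan which satisfies \eqref{eq:kkt}, with $1/c$ bounded and $\sup_tE[a_t]<\infty$, is optimal.
\item[(ii)] If the assets of an optimal $M$-plan are bounded by $M'\ge1$, then $c_t^{-\gamma}\le C(M')^{(1-\gamma)^+}$.
\item[(iii)] If $M<\infty$, an optimal $M$-plan exists. It depends continuously on the prices, for convergence at each node.
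\end{itemize}
\end{lemma}

\begin{proof}
(i) Uniqueness follows from strict concavity, and \eqref{eq:kkt} by varying $a_{t+1}$ at one node. Conversely, concavity and summation by parts give
\[
E\sum_{t\le T}\beta^t\big(U(c'_t)-U(c_t)\big)\le E\sum_{t<T}\beta^t(D_t^{-\gamma}-c_t^{-\gamma})(a'_{t+1}-a_{t+1})+\beta^TE[c_T^{-\gamma}a_{T+1}].
\]
The sum on the right is nonpositive by \eqref{eq:kkt}, and the last term tends to zero. This computation is valid in any filtration.

(ii) Let $y>0$ be a lower bound for $w_te_t$. Fix a node of date $t$, and multiply the savings at this node and at all its successors by $1-\lambda$, where $0<\lambda\le1/2$. At these nodes consumption becomes at least $(1-\lambda)c_u+\lambda y$. There is no loss of utility where $c_u\le y$. Elsewhere the loss is at most $2^\gamma\lambda c_u^{1-\gamma}\le C\lambda(M')^{(1-\gamma)^+}$. By optimality,
\[
U\big((1-\lambda)c_t+\lambda y\big)-U(c_t)\le C\lambda(M')^{(1-\gamma)^+}.
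\]
Letting $\lambda\to0$ gives $c_t^{-\gamma}(y-c_t)\le C(M')^{(1-\gamma)^+}$, which implies the claim.

(iii) If zero consumption is allowed, the $M$-plans form a compact set on which the expected utility is upper semicontinuous. The utility of the plan without savings is finite. So there is a maximizer, and the argument in (ii) bounds its consumption from below. Along a convergent sequence of prices, every limit point of the optimal plans satisfies \eqref{eq:kkt}. By (i) it is the optimal plan.
\end{proof}

\begin{lemma}\label{lem:K}
The following holds for all small enough $K_->0$ and all large enough $K_+$. Suppose that at a node of date $t$ the mean assets $K^N_t$ lie in $[K_-,K_+]$ and $p_t=\pp(Z_t,K^N_t/L^N_t)$. Suppose that $p_{t+1}=\pp(Z_{t+1},K'/L^N_{t+1})$ at its successors, for some $K'>0$, and that all households satisfy \eqref{eq:kkt} at the node. Then the mean savings $S$ satisfy $S\le K_+$, and $S\le K'\le K_-$ is impossible.

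In particular, every equilibrium with $K^N_0\in[K_-,K_+]$ satisfies
\begin{equation}\label{eq:apriori}
K_-\le K^N_t\le K_+,\qquad (c^{i,N}_t)^{-\gamma}\le CN^{(1-\gamma)^+}.
\end{equation}
\end{lemma}

\begin{proof}
The budget constraints give $S\le(1-\delta)K_++Cf(K_+)$, which is at most $K_+$ for large $K_+$. Suppose that $S\le K'\le K_-$, and pick a household with $a_{t+1}\le K'$. By (A1) and concavity, its labor income at date $t$ is at least $cf(K_-)$, and $f(K_-)/K_-\to\infty$ as $K_-\to0$. Hence $c_t\ge cf(K_-)/2$. On the other hand $c_{t+1}\le x_{t+1}\le Cf(K_-)$ and $R_{t+1}\ge cf'(K_-/\min\mathsf E)$, so that
\[
D_t\le Cf(K_-)\,f'(K_-/\min\mathsf E)^{-1/\gamma}.
\]
These constants do not depend on $K_-$. For small $K_-$ we get $D_t<c_t$, contrary to \eqref{eq:kkt}. In an equilibrium $S=K'$, so \eqref{eq:apriori} follows by induction and from Lemma \ref{lem:opt}(ii) with $M'=NK_+$.
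\end{proof}

\subsection{Stability with respect to prices}
From now on we assume (A2). Let $\cP_r$ be the set of adapted prices with $\|p-p^*\|_\infty\le r$. Since $\beta R^*<1$, we can fix $0<r_0<\min(R^*,w^*)$ and $\theta<1$ such that
\[
\beta(R^*+r_0)\le\theta,\qquad \nu(R^*+r_0)\le\theta,\qquad\text{where }\ \nu:=1\wedge\max_{|R-R^*|\le r_0}(\beta R^{1-\gamma})^{1/\gamma}.
\]
We put $\underline y=(w^*-r_0)\min\mathsf E$, and take $\bar a$ so large that $(w^*+r_0)\max\mathsf E\le(1-\theta)\bar a$.

We shall use an elementary comparison. Let $Y$ be a positive nonincreasing function, let $c\in(0,x]$ solve $c^{-\gamma}=\max\{x^{-\gamma},Y(x-c)\}$, and let $c'\in(0,x]$. Let $y'$ be a number such that $(c')^{-\gamma}\le y'$ if $c'<c$, and $(c')^{-\gamma}\ge y'$ if $c'>c$. Then
\begin{equation}\label{eq:onestep}
|(c')^{-\gamma}-c^{-\gamma}|\le|y'-Y(x-c')| .
\end{equation}
Indeed, if $c'<c$ then $c^{-\gamma}\ge Y(x-c)\ge Y(x-c')$. If $c'>c$ then $c<x$, and $c^{-\gamma}=Y(x-c)\le Y(x-c')$.

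\begin{lemma}\label{lem:policy}
For $p\in\cP_{r_0}$ the optimal plan exists and has the form $c_t=\pc_t(x_t)$, $a_{t+1}=\pg_t(x_t)$. Here $\pc_t$ and $\pg_t(x)=x-\pc_t(x)$ are $\cF_t$-measurable functions on $[\underline y,\infty)$ such that
\begin{equation}\label{eq:class}
\underline y\le\pc_t(x)\le x,\qquad 0\le\pg_t(x')-\pg_t(x)\le\nu(x'-x)\quad\text{for }x\le x',
\end{equation}
and $\pc_t(x)^{-\gamma}=\max\{x^{-\gamma},Y_t(\pg_t(x))\}$, where
\[
Y_t(a):=\beta E_t\big[R_{t+1}\,\pc_{t+1}(R_{t+1}a+w_{t+1}e_{t+1})^{-\gamma}\big].
\]
The assets stay in $[0,\bar a]$. If $p$ is adapted to $Z$, then $\pc_t$ depends only on $Z_0,\dots,Z_t$ and $e_t$. If $p=p^*$, it depends only on $e_t$.
\end{lemma}

\begin{proof}
The families $(\pc_t)$ that satisfy \eqref{eq:class} form a complete metric space for the distance $\sup|\pc^{-\gamma}-\tilde\pc^{-\gamma}|$. Given such a family, define new savings at $x$ to be $0$ if $x\le Y_t(0)^{-1/\gamma}$, and otherwise the solution $a$ of $a+Y_t(a)^{-1/\gamma}=x$.

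The function $Y_t^{-1/\gamma}$ is continuous, nondecreasing and at least $\underline y$. If $\nu<1$, the reverse Minkowski inequality for the exponent $-\gamma$ gives, for $h>0$,
\[
Y_t(a+h)^{-1/\gamma}\ge Y_t(a)^{-1/\gamma}+(1-\nu)h\,\big(\beta E_t[R_{t+1}^{1-\gamma}]\big)^{-1/\gamma}\ge Y_t(a)^{-1/\gamma}+\frac{1-\nu}{\nu}h .
\]
Thus the new family satisfies \eqref{eq:class}, whether $\nu<1$ or $\nu=1$. By \eqref{eq:onestep} this map is a $\theta$-contraction. Its fixed point inherits the stated measurability properties, because the map preserves them. Since $\pg_t(\underline y)=0$, we have
\begin{equation}\label{eq:invariant}
\pg_t(R_ta+w_te_t)\le\nu(R_ta+w_te_t)\le\theta a+(1-\theta)\bar a .
\end{equation}
So the resulting plan stays in $[0,\bar a]$, and it is optimal by Lemma \ref{lem:opt}(i).
\end{proof}

On adapted processes define the lag $(Bh)_t=h_{t-1}\one_{\{t\ge1\}}$ and the forecast $(Fh)_t=E_th_{t+1}$. Then $FB=I$ and $(B^jF^kh)_t=\one_{\{j\le t\}}E_{t-j}h_{t-j+k}$. Put
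\[
\Theta=\sum_{j,k\ge0}\theta^{j+k}B^jF^k .
\]
For $h\ge0$ we have $h+B\Theta h+F\Theta h\le C\Theta h$. Below, $\Delta$ denotes a primed quantity minus the unprimed one, for two plans with the same initial state and the same income.

\begin{lemma}\label{lem:stab}
Let $(a,c)$ be the optimal plan for $p\in\cP_{r_0}$.
\begin{itemize}
\item[(i)] Let $(a',c')$ be optimal for $p'\in\cP_{r_0}$, and let $V=\Theta|\Delta p|$. Then
\[
|\Delta a_t|+|\Delta a_{t+1}|+|\Delta x_t|+|\Delta c_t|+|\Delta D_t|\le CV_t .
\]
\item[(ii)] Let $\sigma\ge1$ be a stopping time with $P_t(\sigma=t+1)\le\pi\le N^{-2}$ for all $t$. Let $p'$ be bounded by $C$ and equal to $p$ on $\{t<\sigma\}$. Let $(a',c')$ be an optimal $M$-plan for $p'$ with $(c')^{-\gamma}\le CN$. Then, for large $N$,
\[
|\Delta a_{t+1}|+|\Delta c_t|\le CN\pi\quad\text{on }\{t<\sigma\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pc,\pg,Y$ be associated with $p$, and put $y_t=(c'_t)^{-\gamma}-\pc_t(x'_t)^{-\gamma}$; in case (ii) we do so on $\{t<\sigma\}$ only. If $c'_t<\pc_t(x'_t)$ then $a'_{t+1}>0$. If $c'_t>\pc_t(x'_t)$ then $a'_{t+1}<\pg_t(x'_t)\le M$, by \eqref{eq:invariant}. So \eqref{eq:kkt} and \eqref{eq:onestep} give
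\[
|y_t|\le\big|(D'_t)^{-\gamma}-Y_t(a'_{t+1})\big| .
\]

In case (i) the right side is at most $\theta E_t|y_{t+1}|+CE_t|\Delta p_{t+1}|$, because $\pc_{t+1}^{-\gamma}$ is bounded and Lipschitz. As $y$ is bounded, $|y_t|\le C\sum_{k\ge1}\theta^kE_t|\Delta p_{t+k}|$. Consumption is bounded above, so $|a'_{t+1}-\pg_t(x'_t)|\le C|y_t|$ and
\begin{equation}\label{eq:forward}
|\Delta a_{t+1}|\le\theta|\Delta a_t|+C|\Delta p_t|+C|y_t| .
\end{equation}
Iterating gives $|\Delta a_{t+1}|\le CV_t$. The other bounds follow, since $|\Delta p|+BV+FV\le CV$.

In case (ii) the right side is at most $\theta E_t[\one_{\{t+1<\sigma\}}|y_{t+1}|]+CN\pi$. Hence $|y_t|\le CN\pi$ on $\{t<\sigma\}$. On this event \eqref{eq:forward} holds with $\Delta p_t=0$ as long as $|\Delta a_t|\le1$. We conclude by induction.
\end{proof}

\subsection{Expansion along the steady state path}\label{sec:expansion}
In this subsection $R=R^*$, and (A3) is in force. At the prices $p^*$ the quantities $c_t$, $D_t$ and $a_{t+1}$ are Lipschitz functions $c^*$, $D^*$ and $g^*$ of the state $s_t=(a_t,e_t)\in\mathsf S$. We reserve the letter $s_t$ for this \emph{reference path}. It is a Markov chain with kernel
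\[
Qh(a,e)=\sum_{e'}\Pi(e,e')\,h\big(g^*(a,e),e'\big).
\]
Two income chains can be coupled so that they agree after a time with exponential tails. From then on the distance between the assets contracts by the factor $\theta$ in each period. Therefore
\begin{equation}\label{eq:mix}
\cW_1(\mu Q^n,\mu'Q^n)\le C\vartheta^n\,\cW_1(\mu,\mu').
\end{equation}
The same coupling applies, conditionally on $Z$, to any prices in $\cP_{r_0}$ adapted to $Z$.

Let $\mathsf S_0$ be the set of states from which the chain cannot reach $\{\Gamma=0\}$ at any time $n\ge0$. By (A3) and invariance, $\mu^*(\mathsf S_0)=1$. Let $\sC$ be the algebra of bounded Borel functions on $\mathsf S$ that are continuous at each point of $\mathsf S_0$. It contains $\one_{\{\Gamma>0\}}$, and it is stable under $Q$ and under uniform limits. The next lemma constructs the marginal propensity to save.

\begin{lemma}\label{lem:riccati}
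There is $m\in\sC$ with $0\le m\le\nu$ such that
\[
m=\frac{\one_{\{\Gamma>0\}}}{1+\Sigma},\qquad \Sigma:=\beta R^2(D^*)^{\gamma+1}\,Q\big[(c^*)^{-\gamma-1}(1-m)\big].
\]
\end{lemma}

\begin{proof}
Regard the right side as a map of $m$. By Jensen's inequality and the definition of $D^*$,
\[
\beta R^2(D^*)^{\gamma+1}Q\big[(c^*)^{-\gamma-1}\big]\ge(\beta R^{1-\gamma})^{-1/\gamma}.
\]
So the map preserves $\{m\in\sC:0\le m\le\nu\}$. Since $D^*=c^*$ on $\{\Gamma>0\}$, it contracts the norm $\sup|(c^*)^{-\gamma-1}m|$ by the factor $\beta(\nu R)^2<1$.
\end{proof}

We regard $s=(a,e)$ as a vector of $\mathbb R^2$, so that $s\cdot\Delta p=a\Delta R+e\Delta w$. Put
\[
b(s)=\frac{c^*(s)^{-\gamma}}{\gamma R}\,(1,0)-c^*(s)^{-\gamma-1}\big(1-m(s)\big)\,s .
\]
Along the reference path define $\Phi_{u,0}=m(s_u)s_u$ and, for $j\ge0$ and $k\ge1$,
\[
\Lambda_{u,j}=\prod_{l=1}^jRm(s_{u+l}),\qquad
\Phi_{u,k}=c^*(s_u)^{\gamma+1}\Big(\prod_{l=0}^{k-1}\beta Rm(s_{u+l})\Big)b(s_{u+k}).
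\]
Then $0\le\Lambda_{u,j}\le\theta^j$ and $|\Phi_{u,k}|\le C\theta^k$.

\begin{proposition}\label{prop:exp}
There is a constant $C_1$ such that the following holds for $r\le r_0$ and $p,p'\in\cP_r$. With $V=\Theta|\Delta p|$ and $\kappa_t=\one_{\{|\Gamma(s_t)|\le C_1r\}}$, the optimal plans satisfy
\[
\Big|\Delta a_{t+1}-\sum_{j=0}^t\sum_{k\ge0}\Lambda_{t-j,j}\,E_{t-j}\big[\Phi_{t-j,k}\cdot\Delta p_{t-j+k}\big]\Big|\le C\,\Theta\big[(r+\kappa)V\big]_t .
\]
\end{proposition}

\begin{proof}
Write $m_t$, $c^*_t$, $D^*_t$, $\Gamma_t$, $\Sigma_t$ for the values at $s_t$. By Lemma \ref{lem:stab}(i), both plans are within $Cr$ of the reference path. We choose $C_1$ so that $x_t-D_t$ and $x'_t-D'_t$ are within $C_1r$ of $\Gamma_t$. If $\kappa_t=0$, they both have the sign of $\Gamma_t$. Equation \eqref{eq:euler} and the mean value theorem now give
\begin{align*}
\Delta x_t&=R\Delta a_t+s_t\cdot\Delta p_t+O(rV_t),\\
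\Delta a_{t+1}&=\one_{\{\Gamma_t>0\}}(\Delta x_t-\Delta D_t)+O(\kappa_tV_t),\\
\Delta D_t&=\beta R(D^*_t)^{\gamma+1}E_t\Big[(c^*_{t+1})^{-\gamma-1}\Delta c_{t+1}-\frac{(c^*_{t+1})^{-\gamma}}{\gamma R}\Delta R_{t+1}\Big]+O(rV_t).
\end{align*}
Define a bounded adapted process $n$ by
\begin{equation}\label{eq:defn}
\Delta a_{t+1}=m_t(R\Delta a_t+s_t\cdot\Delta p_t)+(c^*_t)^{\gamma+1}n_t .
\end{equation}
Substitute $\Delta c_{t+1}=\Delta x_{t+1}-\Delta a_{t+2}$ in the third equation and use $FV\le CV$. This yields
\[
\Delta D_t=\Sigma_t\Delta a_{t+1}-\beta R(D^*_t)^{\gamma+1}E_t\big[n_{t+1}+b(s_{t+1})\cdot\Delta p_{t+1}\big]+O(rV_t).
\]
On $\{\Gamma_t>0\}$ we have $D^*_t=c^*_t$ and $m_t=1/(1+\Sigma_t)$, while $m_t=0$ elsewhere. In both cases the second equation becomes
\[
n_t=\beta Rm_t\,E_t\big[n_{t+1}+b(s_{t+1})\cdot\Delta p_{t+1}\big]+O\big((r+\kappa_t)V_t\big).
\]
Since $Rm\le\theta$, we can iterate this relation and obtain
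\[
(c^*_u)^{\gamma+1}n_u=\sum_{k\ge1}E_u[\Phi_{u,k}\cdot\Delta p_{u+k}]+O\Big(\sum_{k\ge0}\theta^kE_u\big[(r+\kappa_{u+k})V_{u+k}\big]\Big).
\]
It remains to solve \eqref{eq:defn} starting from $\Delta a_0=0$.
\end{proof}

\section{Propagation of chaos for the linearized system}\label{sec:chaos}

\subsection{Averaging over households}
Let $\lambda_j(s)$ and $\phi_k(s)$ be the expectations of $\Lambda_{0,j}$ and $\Phi_{0,k}$ when $s_0=s$. They are obtained from elements of $\sC$ by taking products and applying $Q$, so their components belong to $\sC$. Define
\[
H_{jk}=\int\lambda_j\phi_k\,d\mu^*\in\mathbb R^2,\qquad H=\sum_{j,k\ge0}H_{jk}\cdot B^jF^k .
\]
Then $|H_{jk}|\le C\theta^{j+k}$. For $p\in\cP_{r_0}$ let $A^N_t(p)$ be the average of the optimal savings $a^i_{t+1}$ of the $N$ households. If $p$ is adapted to $Z$, let $A_t(p)=E[a_{t+1}\mid Z]$ be the corresponding quantity in the continuum. We write $\one_{<\tau}$ for the process $(\one_{\{t<\tau\}})_t$, and $\one_{\ge\tau}=1-\one_{<\tau}$.

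\begin{proposition}\label{prop:chaos}
Assume (A1)--(A3). There is a constant $C_0$ with the following property. For every $\eta\in(0,1)$ and every sufficiently small $r>0$, there are $\varepsilon,c,N_0>0$ such that the following holds when $N\ge N_0$ and both $\mu_0$ and $\mu_0^N$ are within $\varepsilon$ of $\mu^*$.
\begin{itemize}
\item[(i)] There is a stopping time $\tau\ge1$, depending only on the initial states and incomes, which satisfies \eqref{eq:hazard}. On $\{t<\tau\}$ we have $|A^N_t(p^*)-K^*|\le\eta r$ and $|L^N_t-1|\le\eta r$. For all $p,p'\in\cP_r$ and $q\in[2,\infty]$,
\[
\big\|\one_{<\tau}\big(A^N(p')-A^N(p)-H\Delta p\big)\big\|_q\le C_0\eta\,\|\Delta p\|_q .
\]
\item[(ii)] For all $t$ we have $|A_t(p^*)-K^*|\le\eta r$ and $|L_t-1|\le\eta r$. For all $p,p'\in\cP_r$ adapted to $Z$,
\[
\|A(p')-A(p)-H\Delta p\|_\infty\le C_0\eta\,\|\Delta p\|_\infty .
\]
\end{itemize}
\end{proposition}

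\begin{proof}
\emph{Step 1: the stopping time.} Choose $j_0$ with $\sum_{\max(j,k)>j_0}\theta^{j+k}\le\eta$. By (A3), for small $r\le\min(\eta,r_0)$ there is a continuous $\chi:\mathsf S\to[0,1]$ which equals one on $\{|\Gamma|\le C_1r\}$ and satisfies $\int\chi\,d\mu^*\le\eta^2$. Put $\iota=\eta r/(j_0+1)^2$. Consider the finite family of path functionals
\[
\Lambda_{0,j}\phi_k(s_0),\qquad Q^k\chi(s_0),\qquad g^*(s_0),\qquad e_0\qquad(j,k\le j_0).
\]
For a member $\psi=\psi(s_0,\dots,s_j)$ of this family, let $\hat\psi(s)$ be its mean when $s_0=s$. Using the reference paths $s^i$ of the $N$ households, put
\[
\Psi_u=\frac1N\sum_i\psi(s^i_u,\dots,s^i_{u+j}).
\]
Each $\hat\psi$ is bounded and continuous $\mu^*$-almost everywhere. So there is $\varepsilon_1>0$ such that $|\int\hat\psi\,d(\mu-\mu^*)|\le\iota/2$ whenever $\cW_1(\mu,\mu^*)\le\varepsilon_1$. By \eqref{eq:mix} we can choose $n\ge1$ and $\varepsilon$ so that $\cW_1(\mu Q^u,\mu^*)\le\varepsilon_1$ whenever $u\ge n$ or $\cW_1(\mu,\mu^*)\le\varepsilon$. The Markov property then gives, at every node,
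\[
\Big|E_{(u-n)^+}\Psi_u-\int\hat\psi\,d\mu^*\Big|\le\frac\iota2 .
\]
Let $\tau$ be the first $t\ge1$ such that
\[
|E_t\Psi_u-E_{t-1}\Psi_u|>\frac{\iota}{2(n+j_0)}
\]
for some $\psi$ in the family and some $u\ge0$ with $t-j_0\le u\le t+n$. Given $\cF_{t-1}$, each such increment is an average of $N$ independent, centered and bounded variables. Hoeffding's inequality yields \eqref{eq:hazard} for large $N$. Summing at most $n+j_0$ increments, we find
\begin{equation}\label{eq:lln}
\Big|\Psi_u-\int\hat\psi\,d\mu^*\Big|\le\iota\qquad\text{on }\{u+j<\tau\}.
\end{equation}
The functionals $g^*(s_0)$ and $e_0$ give the first two bounds in (i).

\emph{Step 2: the influence of one household on prices.} Given $\cF_u$, the vectors $\tilde\Phi^i=\Phi^i_{u,k}-\phi_k(s^i_u)$ are independent, centered and bounded by $C\theta^k$. For suitable $\cF_u$-measurable signs $\epsilon_i$,
\begin{align}
\frac1N\sum_i\big|E_u[\tilde\Phi^i\cdot\Delta p_{u+k}]\big|
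&=E_u\Big[\Big(\frac1N\sum_i\epsilon_i\tilde\Phi^i\Big)\cdot\Delta p_{u+k}\Big]\notag\\
&\le\frac{C\theta^k}{\sqrt N}\big(E_u|\Delta p_{u+k}|^2\big)^{1/2}.\label{eq:bessel}
\end{align}
Also, since $\frac1N\sum_i\kappa^i_{u+k}$ lies in $[0,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kink}
\frac1N\sum_iE_u[\kappa^i_{u+k}V_{u+k}]\le\Big(\frac1N\sum_iQ^k\chi(s^i_u)\Big)^{1/2}\big(E_uV_{u+k}^2\big)^{1/2}.
\end{equation}

\emph{Step 3: conclusion.} Average Proposition \ref{prop:exp} over $i$. The process $V$ does not depend on $i$ and dominates $|\Delta p|$. By \eqref{eq:bessel} and \eqref{eq:kink},
\[
\big|A^N_t(p')-A^N_t(p)-(H\Delta p)_t\big|\le\sum_{j=0}^t\sum_{k\ge0}\alpha_{t,j,k}\,\big(E_{t-j}V^2_{t-j+k}\big)^{1/2},
\]
where, with $u=t-j$,
\[
\alpha_{t,j,k}=C\theta^{j+k}\Big[r+\frac1{\sqrt N}+\Big(\frac1N\sum_iQ^k\chi(s^i_u)\Big)^{1/2}\Big]+\Big|\frac1N\sum_i\Lambda^i_{u,j}\phi_k(s^i_u)-H_{jk}\Big| .
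\]
We always have $\alpha_{t,j,k}\le C\theta^{j+k}$. If $t<\tau$, $j,k\le j_0$ and $N\ge\eta^{-2}$, then \eqref{eq:lln} gives $\alpha_{t,j,k}\le C\eta\theta^{j+k}+\iota$. These deterministic bounds sum to at most $C\eta$, with $C$ independent of $\eta$ and $r$. For $q\ge2$, the $L^q$ norm of $(E_uV^2_{u+k})^{1/2}$ is at most $\|V\|_q\le C\|\Delta p\|_q$. This proves (i).

For (ii), condition Proposition \ref{prop:exp} on $Z$ and integrate over the initial state. The reference path is now independent of $\Delta p$. So the same computation applies, without the term $N^{-1/2}$ and with $\Psi_u$ replaced by $\int\hat\psi\,d(\mu_0Q^u)$. The latter is within $\iota/2$ of $\int\hat\psi\,d\mu^*$ for all $u$.
\end{proof}

Let $v=\partial_k\pp(1,K^*)=f''(K^*)(1,-K^*)$, and define $H_vh=H(vh)$ for scalar $h$. Since $\eta$ is arbitrary, part (ii) with $\mu_0=\mu^*$ shows that $\mathcal A$ is differentiable at $0$, with
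\[
J=H_vB .
\]
This formula extends $J$ from deterministic sequences to adapted processes.

\subsection{Solving the linearized model}
Let $\sA$ be the set of operators $T=\sum_{j,k\ge0}T_{jk}B^jF^k$ with real coefficients such that $\sum|T_{jk}|\vartheta^{-j-k}<\infty$ for some $\vartheta<1$. Because $FB=I$, this is an algebra. Its elements are bounded for every norm $\|\cdot\|_q$, with bound $\sum|T_{jk}|$, whatever the filtration.

On deterministic sequences $T$ has a matrix $T(t,u)$, and
\begin{equation}\label{eq:coef}
T_{jk}=T(j,k)-T(j-1,k-1),
\end{equation}
where entries with a negative index are zero. Hence an identity in $\sA$ that holds on $\ell^2$ holds for all bounded adapted processes.

\begin{lemma}\label{lem:inverse}
Under (A4) there is $G\in\sA$ with $(I-J)G=I$. If the steady state is determinate, then also $G(I-J)=I$.
\end{lemma}

\begin{proof}
On $\ell^2$ the adjoint of $B$ is $F$. So $T=(I-J)(I-J)^*$ belongs to $\sA$, and it is invertible on $\ell^2$ by (A4). We show that its inverse $X$ belongs to $\sA$. Then $G=(I-J)^*X$ has the required properties.

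We first use the argument of Combes and Thomas \cite{CT}. The operator $T_z=\sum T_{jk}z^{j-k}B^jF^k$ is analytic in $z$ near the unit circle, and has matrix $z^{t-u}T(t,u)$. For $|z|=1$ it is unitarily conjugate to $T$. Thus $T_z^{-1}$ is bounded and analytic on an annulus around the circle. Its matrix is $z^{t-u}X(t,u)$ on the circle, hence on the annulus. It follows that $|X(t,u)|\le C\vartheta^{|t-u|}$.

Define $X_{jk}$ by \eqref{eq:coef}. The coefficients $X_{j0}=X(j,0)$ decay exponentially. For the others, note that $X_{j,k+1}$ is the $(j,k)$ entry of
\[
XB-BX=-X(TB-BT)X ,
\]
and that the $(l,n)$ entry of $TB-BT$ is $T_{l,n+1}$. Therefore
\[
|X_{j,k+1}|\le C\sum_{l,n\ge0}\vartheta^{|j-l|+l+n+|n-k|}\le C(j+1)(k+1)\vartheta^{j+k}.\qedhere
\]
\end{proof}

\section{Approximation of the continuum economy}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}
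Let $C_p$ be a Lipschitz constant of $(z,K,L)\mapsto\pp(z,K/L)$ near $(1,K^*,1)$. For a small $\eta>0$, take $r$ as in Proposition \ref{prop:chaos} and put $\rho=r/(6C_p)$. We take $r$ so small that $\rho\le K^*/8$ and that the following holds on the set $|z-1|+|K-K^*|+|L-1|\le6\rho$: the prices are within $r$ of $p^*$, and their derivatives in $K$ and $L$ are within $\eta$ of $v$ and $-K^*v$. Then we take $\varepsilon\le\eta r$ and $\tau$ from that proposition. Finally, fix $K_-<K^*/2$ and $K_+>\max(2K^*,\bar a)$ as in Lemma \ref{lem:K}, for productivities in $[1/2,3/2]$.

The symbol $C_*$ denotes constants that do not depend on $\eta$ or $r$. We fix $\eta$ so small that $\eta r\le\min(\rho,1/2)$ and that $C_*\eta\le1/2$ for each of the finitely many such constants below.

\smallskip
\emph{Step 1: the continuum.} Let $k$ be adapted to $Z$ with $\|k\|_\infty\le\rho$. Put $K_{t+1}=K^*+k_t$ and $p_t=\pp(Z_t,K_t/L_t)$, and define
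\[
\mathcal N(k)=A(p)-K^*-Jk .
\]
Then $k$ gives an equilibrium if and only if $(I-J)k=\mathcal N(k)$. By Proposition \ref{prop:chaos}(ii) and the choice of $r$, the map $\mathcal N$ is $C_*\eta$-Lipschitz and $\|\mathcal N(0)\|_\infty\le C_*\eta\rho$. So $G\mathcal N$ is a contraction of the ball $\|k\|_\infty\le\rho$, and its fixed point is an equilibrium. In the determinate case, every equilibrium in the ball is a fixed point, which gives uniqueness.

\smallskip
\emph{Step 2: the remainder.} Fix any continuum equilibrium $(K,p)$ with $\|K-K^*\|_\infty\le\rho$, and a stopping time $\sigma$ with $1\le\sigma\le\tau$. The sampling errors are
\[
\xi_t=A^N_t(p)-K_{t+1},\qquad \ell_t=\one_{\{t<\sigma\}}(L^N_t-L_t),\qquad d_{-1}=K^N_0-K_0 .
\]
Put $\cE_q=\|\one_{<\sigma}\xi\|_q+\|\ell\|_q+|d_{-1}|$. We claim that
\begin{equation}\label{eq:noise}
\cE_q\le C\big(\sqrt{q/N}+\cW_N\big)\quad(2\le q<\infty),\qquad \cE_\infty\le C_*\eta\rho .
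\end{equation}
Given $Z$, the variables $A^N_t(p)$ and $L^N_t$ are averages of independent bounded terms. By the coupling used for \eqref{eq:mix}, their conditional means are within $C\cW_N$ of $K_{t+1}$ and $L_t$. So the first bound follows from Hoeffding's inequality. For the second, apply both parts of Proposition \ref{prop:chaos} to the pair $p^*,p$ and subtract, using $K_{t+1}=A_t(p)$.

For an adapted process $d=(d_t)_{t\ge0}$ with $\|d\|_\infty\le3\rho$, define
\[
p[d]_t=\pp\Big(Z_t,\frac{K_t+d_{t-1}}{L_t+\ell_t}\Big),\qquad
\cR[d]_t=\one_{\{t<\sigma\}}\big(A^N_t(p[d])-K_{t+1}-(Jd)_t\big).
\]
Then $p[d]\in\cP_r$, and
\begin{equation}\label{eq:prices}
\big|p[d]_t-p_t-v(d_{t-1}-K^*\ell_t)\big|\le\eta\big(|d_{t-1}|+|\ell_t|\big).
\end{equation}
Let $\zeta=\xi+H_v(d_{-1}\one_{\{t=0\}}-K^*\ell)$. Proposition \ref{prop:chaos}(i), applied to $p$ and $p[d]$, gives for $q\in[2,\infty]$
\begin{align}
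\|\cR[d]-\one_{<\sigma}\zeta\|_q&\le C_*\eta\,(\|d\|_q+\cE_q),\label{eq:rem}\\
\|\cR[d]\|_q&\le C_*\eta\,\|d\|_q+C_*\cE_q .\label{eq:rem2}
\end{align}

\smallskip
\emph{Step 3: an exact equilibrium.} Take $\sigma=\tau$. Let $\mathcal X$ be the set of pairs of adapted processes $(d,\hat K)$ with $|d_t|\le\rho$ and $\hat K_t\in[K_-,K_+]$. It is convex, and compact for convergence at each node. To a point of $\mathcal X$ associate
\[
K^N_{t+1}=\begin{cases}K_{t+1}+d_t&\text{if }t<\tau,\\ \hat K_t&\text{if }t\ge\tau,\end{cases}
\qquad p^N_t=\pp(Z_t,K^N_t/L^N_t).
\]
Let each household follow its optimal $M$-plan at the prices $p^N$, with $M=2NK_+$, and let $S_t$ be the mean savings at date $t$. On $\{t<\tau\}$ we have $p^N_t=p[d]_t$. So Lemmas \ref{lem:opt}(ii) and \ref{lem:stab}(ii) give
\begin{equation}\label{eq:trunc}
\hat\cR_t:=\one_{\{t<\tau\}}\big(S_t-K_{t+1}-(Jd)_t\big)=\cR[d]_t+O(Ne^{-cN}).
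\end{equation}
Consider the map
\[
(d,\hat K)\longmapsto\big(G\hat\cR,\ (S\vee K_-)\wedge K_+\big).
\]
It is continuous, by Lemma \ref{lem:opt}(iii) and the summability of the coefficients of $G$ and $J$. By \eqref{eq:noise}, \eqref{eq:rem2} and \eqref{eq:trunc},
\[
\|G\hat\cR\|_\infty\le C_*\eta\rho+CNe^{-cN}\le\rho
\]
for large $N$. The Schauder--Tychonoff theorem provides a fixed point.

At the fixed point $(I-J)d=\hat\cR$. On $\{t<\tau\}$ this says that $K^N_{t+1}=S_t$, and \eqref{eq:local} holds. In particular $K^N_{t+1}=(S_t\vee K_-)\wedge K_+$ at every node. Suppose inductively that $K^N_t$ equals the mean assets. Lemma \ref{lem:K} with $K'=K^N_{t+1}$ excludes both $S_t>K_+$ and $S_t<K_-$. Hence $K^N_{t+1}=S_t$, and markets clear at all nodes. Individual assets are then at most $NK_+<M$. So the plans satisfy \eqref{eq:euler}, and by Lemma \ref{lem:opt} they are optimal among all plans. We have constructed an equilibrium.

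\smallskip
\emph{Step 4: the rate.} From $d=G\hat\cR$, \eqref{eq:rem2} and \eqref{eq:trunc} we get
\[
\|d\|_q\le C_*\eta\|d\|_q+C\cE_q+CNe^{-cN}.
\]
The first term on the right can be absorbed. With $\pi=e^{-cN}$ this gives
\begin{equation}\label{eq:d}
\|d\|_q\le C(\cE_q+N\pi),\qquad 2\le q\le\infty .
\end{equation}
By \eqref{eq:prices} the same bound holds for $p[d]-p$. The two parts of Lemma \ref{lem:stab} show that
\[
\Err_t\le C\big(\Theta|p[d]-p|\big)_t+CN\pi\qquad\text{on }\{t<\tau\}.
\]
Together with \eqref{eq:noise}, this proves \eqref{eq:rate} and Theorem \ref{thm:main}.

\smallskip
\emph{Step 5: the determinate case.} Consider any equilibrium that satisfies \eqref{eq:local}. For later use, we allow any stopping time $1\le\sigma\le\tau$ with $P_t(\sigma=t+1)\le\pi\le N^{-2}$. Put
\[
d_t=\one_{\{t<\sigma\}}(K^N_{t+1}-K_{t+1}).
\]
Then $\|d\|_\infty\le3\rho$, and $p^N=p[d]$ on $\{t<\sigma\}$. By \eqref{eq:apriori} and Lemma \ref{lem:stab}(ii), we have $K^N_{t+1}=A^N_t(p[d])+O(N\pi)$ on this event. Therefore
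\[
(I-J)d=\cR[d]-\one_{\ge\sigma}Jd+O(N\pi).
\]
On $\{t<\sigma\}$,
\[
\big|G(\one_{\ge\sigma}Jd)_t\big|\le C\sum_{j\le t,\ k\ge0}|G_{jk}|\,P_{t-j}(\sigma\le t-j+k)\le C\pi\sum_{j,k}k|G_{jk}|\le C\pi .
\]
Since $G(I-J)=I$ and $d=\one_{<\sigma}d$, it follows that
\begin{equation}\label{eq:repr}
d=\one_{<\sigma}\,G\cR[d]+O(N\pi).
\end{equation}
Now \eqref{eq:rem2} yields \eqref{eq:d}. Taking $\sigma=\tau$ and concluding as in Step 4 proves Theorem \ref{thm:all}.\qed

\subsection{Proof of Theorem \ref{thm:clt}}
The bound \eqref{eq:conc} is trivial if $Nx^2<2$. Otherwise it follows from Markov's inequality and \eqref{eq:rate} with $q=Nx^2$, a union bound, and $P(\tau\le T)\le Te^{-cN}$.

In the second part the continuum equilibrium is the steady state, so that $\xi_t=\frac1N\sum_i(g^*(s^i_t)-K^*)$. Let $\eta'\le\eta$ be small, and let $r',\rho',\tau'$ be associated with it as above. They are available for large $N$, because $\mu_0^N\to\mu^*$. Take $\sigma=\tau\wedge\tau'$ in Step 5, so that $\pi\le2e^{-c'N}$ for some $c'>0$.

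By Proposition \ref{prop:chaos}(i) we have $\cE_\infty\le2\eta'r'+o(1)$. Hence \eqref{eq:d} gives $\|d\|_\infty\le\rho'$ when $\eta'$ is small and $N$ is large. So \eqref{eq:rem} holds with $\eta'$ in place of $\eta$. Since $\|d\|_2+\cE_2\le CN^{-1/2}$, we deduce from \eqref{eq:repr} that
\[
\big\|d-\one_{<\sigma}G(\one_{<\sigma}\zeta)\big\|_2\le C\eta'N^{-1/2}+CN\pi ,
\]
with $C$ independent of $\eta'$. We now remove the indicators, including those in the definitions of $d$ and $\ell$. At date $t$ this causes an error of at most $C((t+1)\pi)^{1/2}$ in $L^2$, because $P(\sigma\le u)\le u\pi$ and the coefficients of $G$ and $H_v$ decay exponentially. The contribution of $d_{-1}$ is $O(\vartheta^tN^{-1/2})$. Define
\[
h_j=\sum_{k\ge0}\Big(G_{jk}\,Q^k(g^*-K^*)-K^*(GH_v)_{jk}\,Q^k(e-1)\Big),
\]
where $e$ is the second coordinate on $\mathsf S$. Since $\eta'$ is arbitrary, we have shown that for $t=t_N+n$, with $n$ fixed,
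\[
\sqrt N(K^N_{t+1}-K^*)-\frac1{\sqrt N}\sum_{i=1}^N\sum_{j=0}^th_j(s^i_{t-j})\longrightarrow0\quad\text{in }L^2 .
\]

The function $h_j$ has mean zero under $\mu^*$, and its supremum and Lipschitz constant are at most $C\vartheta^j$. The inner sums are thus bounded, and they are independent in $i$. By \eqref{eq:mix}, the normalized double sum has mean $O\big((t+1)\vartheta^t\sqrt N\,\cW_N\big)=o(1)$. By \eqref{eq:mix} again, the covariances of the inner sums converge, uniformly in the initial state, to those of
\begin{equation}\label{eq:limitcov}
\sum_{j\ge0}h_j(s_{n-j}),\qquad n\in\mathbb Z,
\end{equation}
where $(s_n)_{n\in\mathbb Z}$ is the stationary chain with kernel $Q$. The Lindeberg--Feller theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:weak}}
Since $\gamma\ge1$, Lemma \ref{lem:K} shows that capital and prices stay in compact sets of positive values, and that consumption is bounded below, uniformly in large $N$. Individual assets are therefore bounded at each fixed date.

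Let $X^i_t=(a^{i,N}_0,\dots,a^{i,N}_{t+1},e^i_0,\dots,e^i_t)$, and let $\mathfrak m^N_t$ be the empirical measure of $X^1_t,\dots,X^N_t$. Let $I_N$ be uniform on $\{1,\dots,N\}$ and independent of everything else. By compactness, $(Z,\mathfrak m^N,X^{I_N})$ converges in law along a subsequence to some $(Z,\mathfrak m,X)$. Capital, prices and consumption are continuous functions of these variables, so they converge too. Put $\cG_t=\sigma(Z_u,\mathfrak m_u:u\le t)$. The limit has the following properties.
\begin{itemize}
\item[(a)] The conditional law of $X_t$ given $\cG_\infty$ is $\mathfrak m_t$, and $\cG_t$ is conditionally independent of $Z$ given $Z_0,\dots,Z_t$. Both statements hold for each $N$, and they pass to the limit when tested against continuous functions.
\item[(b)] Given $\cG_\infty$ and $X_t$, the future incomes form a Markov chain with matrix $\Pi$ started at $e_t$. Indeed, the average over $i$ of a bounded continuous function of $(X^i_t,e^i_{t+1},\dots,e^i_{t+n})$ differs from its conditional mean given $\cF_t$ by $O(N^{-1/2})$ in $L^2$.
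\item[(c)] For every continuous function $h\ge0$ of $X_t$ and $(Z_u,\mathfrak m_u)_{u\le t}$,
\[
E\big[h\,(c_t^{-\gamma}-\beta R_{t+1}c_{t+1}^{-\gamma})\big]\ge0,
\]
with equality for $h=a_{t+1}$. This holds for each $N$ by \eqref{eq:euler}.
\end{itemize}
By (a), $K_t=E[a_t\mid\cG_\infty]$. The $(a_0,e_0)$-marginal of $\mathfrak m_0$ is $\mu_0$, so (a) and (b) show that $(a_0,e)$ is independent of $\cG_\infty$. In particular the limiting labor supply is $E[e_t]$. By (c), the Euler equation holds for the filtration $\cG_t\vee\sigma(X_t)$. Since $1/c$ is bounded and $E[a_t]\le K_+$, Lemma \ref{lem:opt}(i) shows that the plan is optimal for this filtration.

It remains to show that the plan is adapted to the smaller filtration $(\cH_t)$. By (a) and (b), the variable $E[a_{t+1}\mid\cH_\infty]$ is $\cH_t$-measurable. These variables form a plan with consumption $E[c_t\mid\cH_\infty]$. By Jensen's inequality its expected utility is at least that of $c_t$ at every date. Optimality forces equality, and strict concavity gives $c_t=E[c_t\mid\cH_\infty]$. The two plans coincide, so the limit is a weak equilibrium.\qed

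\end{document}
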